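\documentclass[a4paper, 10pt, parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ombar}{\overline\Omega}
\newcommand{\tmax}{T_{\max}}
\newcommand{\ts}{\theta_\star}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\setkomafont{title}{\normalfont\Large}
\title{A short proof of finite-time blow-up in supercritical fully parabolic
quasilinear Keller--Segel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

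\begin{document}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We give a short, elementary proof that the Neumann problem for
\begin{align}\tag{$\star$}
  \begin{cases}
    u_t = \nabla \cdot ((u+1)^{m-1}\nabla u - u(u+1)^{q-1}\nabla v), \\
    v_t = \Delta v - v + u
  \end{cases}
\end{align}
in a ball in $\R^n$, $n \ge 2$, has solutions of any prescribed mass which blow up in
finite time, provided that
\[
  m-q<\frac{n-2}{n}
  \qquad\text{and}\qquad
  \Big(\, q \ge 1 \quad\text{or}\quad m > \frac{n-2}{n}(1-q) \Big).
\]
This contains a theorem of Cao and Fuest and enlarges its range of exponents.
Their proof rests on time-independent pointwise estimates for $u$ and $v$.
We replace these by the two boundary terms of a Pohozaev identity for $u$ alone, and obtain
an inequality between energy and dissipation which holds for all radial pairs of given mass.
\\[2pt]
\textbf{AMS Classification (2020):} 35B44 (primary); 35B33, 35K59, 92C17 (secondary)
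\end{abstract}

\section{Introduction}
Whether cells attracted by a signal of their own making can collapse in finite time is a basic
question about the quasilinear Keller--Segel system (\cite{KS}, \cite{PH})
\begin{align}\label{prob}
  \begin{cases}
    u_t = \nabla \cdot (\phi(u) \nabla u - \psi(u) \nabla v) & \text{in $\Omega \times (0, T)$}, \\
    v_t = \Delta v - v + u                                   & \text{in $\Omega \times (0, T)$}, \\
    \partial_\nu u = \partial_\nu v = 0                      & \text{on $\partial \Omega \times (0, T)$}, \\
    u(\cdot, 0) = u_0,\ v(\cdot, 0) = v_0                    & \text{in $\Omega$}.
  \end{cases}
\end{align}
Here $u$ is the cell density, $v$ is the signal concentration, and $\Omega \subset \R^n$,
$n \ge 2$, will always be a ball. The model nonlinearities are
\begin{align}\label{eq:proto}
  \phi(s)=(s+1)^{m-1} \quad\text{and}\quad \psi(s)=s(s+1)^{q-1}, \qquad s \ge 0,
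\end{align}
with $m, q \in \R$. For these, all solutions are global and bounded if $m-q>\frac{n-2}{n}$
(\cite{TW}), while some are unbounded in the supercritical case $m-q<\frac{n-2}{n}$
(\cite{W10}).

It is harder to decide whether the blow-up time can be finite. This is impossible if $q \le 0$
(\cite{W19}), and a parabolic--elliptic analogue (\cite{WD}) suggests that it is possible for
all supercritical exponents with $q>0$. Winkler \cite{W13} proved finite-time blow-up for
$m=q=1$ and $n \ge 3$, and Cie\'slak and Stinner (\cite{CS12}, \cite{CS14}, \cite{CS15}) carried
his method over to supercritical exponents with $\max\{m,q\} \ge 1$. The widest range we are
aware of is due to Cao and Fuest \cite[Theorem~1.1]{CF}. They treat all supercritical exponents
with
\begin{align}\label{eq:CF}
  q>0 \quad\text{and}\quad (1-\max\{m,q\}) \cdot \frac{n(n-1)}{(n(m-q)+1)_+}<2,
\end{align}
where, if the denominator vanishes, the second condition is to be read as $\max\{m,q\} \ge 1$.

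\paragraph{Main results.}
We give a simpler proof of the theorem of Cao and Fuest. It uses only local existence theory,
integration by parts, and the inequalities of Cauchy--Schwarz and Young. It also requires less
of $m$ and $q$.

\begin{theorem}\label{th:main}
  Let $n \ge 2$, $R>0$ and $\Omega \defs B_R(0) \subset \R^n$, and let $\phi$ and $\psi$ be given
  by \eqref{eq:proto}, where
  \begin{align}\label{eq:super}
    m-q<\frac{n-2}{n}
  \end{align}
  and
  \begin{align}\label{eq:new}
    q \ge 1 \quad\text{or}\quad m>\frac{n-2}{n}(1-q).
  \end{align}
  Then for every $M>0$ there are positive, radially symmetric $u_0, v_0 \in C^\infty(\Ombar)$ with
  $\io u_0 = M$ such that the unique maximal classical solution $(u,v)$ of \eqref{prob} is smooth,
  has a finite existence time $\tmax$ and satisfies
  $\limsup_{t \nearrow \tmax} \|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$.
\end{theorem}

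\begin{remark}\label{rem:contains}
  Theorem~\ref{th:main} contains \cite[Theorem~1.1]{CF}, since \eqref{eq:CF} and \eqref{eq:super}
  imply \eqref{eq:new}. To see this, let $q<1$ and put $d \defs m-q$, so that
  $\max\{m,q\}=q+d_+$. Then \eqref{eq:CF} and \eqref{eq:super} force
  $-\frac1n<d<\frac{n-2}{n}$, and
  \begin{align}\label{eq:convex}
    1-q < d_+ + \frac{2(nd+1)}{n(n-1)} \le \frac{n}{2n-2}(1+d).
  \end{align}
  The first inequality is \eqref{eq:CF}. The second compares a convex function of $d$ with an
  affine one, and it holds at both endpoints: it reads $0 \le \frac12$ at $d=-\frac1n$ and
  $1 \le 1$ at $d=\frac{n-2}{n}$. Finally,
  \begin{align}\label{eq:equiv}
    1-q<\frac{n}{2n-2}(1+d) \quad\Longleftrightarrow\quad m>\frac{n-2}{n}(1-q).
  \end{align}
\end{remark}

\begin{remark}
  In the half-plane $q<1$, Theorem~\ref{th:main} covers the open triangle with vertices
  $(m,q)=(\frac{n-2}{n},0)$, $(0,1)$ and $(\frac{2n-2}{n},1)$. For $n=2$ this is the set
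  $0<m<q<1$, whereas \eqref{eq:CF} also requires $q<2m$. We make no claim about supercritical
  exponents with $0<q<1$ and $m \le \frac{n-2}{n}(1-q)$.
  More general $\phi$ and $\psi$ are treated in Theorem~\ref{th:gen}.
\end{remark}

\paragraph{Energy and dissipation.}
We keep the framework introduced in \cite{W13} and used in \cite{CS12}, \cite{CS14}, \cite{CS15}
and \cite{CF}. In terms of the nonnegative functions
\begin{align}\label{eq:GH}
  G(s) \defs \int_1^s \int_1^\sigma \frac{\phi(\tau)}{\psi(\tau)} \dd\tau \dd\sigma
  \quad\text{and}\quad
  H(s) \defs \int_0^s \frac{\sigma\phi(\sigma)}{\psi(\sigma)} \dd\sigma, \qquad s>0,
\end{align}
the energy and its dissipation rate are
\begin{align}
  \F(u,v) &\defs \frac12 \io |\nabla v|^2 + \frac12 \io v^2 - \io uv + \io G(u), \label{eq:F}\\
  \D(u,v) &\defs \io |\Delta v-v+u|^2
    + \io \Big| \frac{\phi(u)}{\sqrt{\psi(u)}} \nabla u - \sqrt{\psi(u)} \nabla v \Big|^2. \label{eq:D}
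\end{align}
Solutions satisfy $\ddt \F=-\D$. An inequality $\F \ge -C(\D^\gamma+1)$ with $\gamma<1$ therefore
rules out global existence once the initial energy is sufficiently negative.

In the works just named, this inequality is proved by splitting $\Omega$ into a small ball and an
annulus, with the help of a bound $v \le C|x|^{-\beta}$ along trajectories. To reach
$\max\{m,q\}<1$, Cao and Fuest also need a bound $u \le C|x|^{-\alpha}$. It comes from weighted
gradient estimates for the heat equation and a Moser iteration (\cite{W20}, \cite{F20}), and it
has to be made uniform over a family of concentrating initial data.

\paragraph{Key idea: Let a Pohozaev identity control its own error.}
We need neither of these bounds, and we do not split the domain. Let
$U(r)=\int_0^r \rho^{n-1}u \dd\rho$. Completing a square in $\F$ allows us to work with
$z=r^{1-n}U$ in place of $-v_r$. With $h=(H(u))_r+uz$, every positive radial function $u$ satisfies
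\begin{align}\label{eq:poho}
  r^n H(u(r)) + \frac12 r^{2-n}U^2(r) + \frac{n-2}{2} \int_0^r \rho^{n-1} z^2 \dd\rho
  = n \int_0^r \rho^{n-1} H(u) \dd\rho + \int_0^r \rho^n h \dd\rho.
\end{align}
We measure the error $h$ by a single number $Z$, essentially a weighted $L^1$ norm. If the energy
is negative, the integral terms in \eqref{eq:poho} give $-\F \le CZ$. The two boundary terms then
give pointwise bounds for $H(u)$ and $U$ in terms of $Z$. These are not uniform in time, but
inserting them into the definition of $Z$ yields
\[
  Z \le C\D^{\frac12} Z^{\frac12-\eps} + CZ^{1-\eps}
\]
for some $\eps>0$, and the desired inequality follows.

Several of the ingredients are known. The use of the mass accumulation function $U$ goes back to
\cite{JL}, and \eqref{eq:poho} is a local, quasilinear form of the computation behind Nagai's
moment method for parabolic--elliptic systems \cite{N}. Pohozaev identities with $v_r$ in place of
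$z$ appear in \cite{W10}, in \cite{CF} and, for $m=q=1$, in \cite{M} and \cite{LZ}. The last paper
also bounds $r^{2-n}U^2$ at times of small dissipation. A boundary term containing $H(u(r))$ is
kept in \cite[Lemma~3.4]{CS12}, where it is integrated in order to improve a constant. Removing
$v$ from the energy by minimization is a familiar device, see \cite{CC}; an energy reduction also
enters the recent energy--dissipation estimates in critical dimensions in \cite{MLL}.
What appears to be new is the use of both boundary terms to close an estimate for $Z$.

\paragraph{Plan of the paper.}
Section~\ref{sec:cond} isolates the properties of $\phi$ and $\psi$ that we use. The inequality
between $\F$ and $\D$ is proved in Section~\ref{sec:ineq}. Section~\ref{sec:init} provides initial
data of arbitrarily low energy, and Section~\ref{sec:end} combines the two.

\section{Conditions on \texorpdfstring{$\phi$ and $\psi$}{phi and psi}}\label{sec:cond}
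From now on, we fix $n \ge 2$, $R>0$, $\Omega \defs B_R(0) \subset \R^n$ and $M>0$, and put
\[
  \ts \defs \frac{n}{2n-2} \in \Big(\frac12,1\Big].
\]
We assume that
\begin{align}\label{eq:c0}
  \phi,\psi \in C^2([0,\infty)), \quad \phi>0 \text{ on } [0,\infty), \quad
  \psi>0 \text{ on } (0,\infty), \quad \psi(0)=0<\psi'(0),
\end{align}
and that there are $K>0$, $\theta \in [\frac12,\ts)$ and, if $n \ge 3$,
$\kappa \in (0,\frac{n-2}{n})$ such that for all $s>0$,
\begin{align}
  \frac{s}{\psi(s)} &\le K(1+H(s))^\theta, \label{eq:c1}\\
  H(s) &\le
  \begin{cases}
    Ks/\ln(s+\mathrm e) & \text{if } n=2,\\
    \kappa G(s)+K(s+1)  & \text{if } n \ge 3.
  \end{cases} \label{eq:c2}
\end{align}
Only for the construction of initial data, we also require that, as $s \to \infty$,
\begin{align}\label{eq:c3}
  G(s)=
  \begin{cases}
    o(s \ln s)       & \text{if } n=2,\\
    o(s^{2-\frac2n}) & \text{if } n \ge 3.
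  \end{cases}
\end{align}
Conditions of the form \eqref{eq:c2} and \eqref{eq:c3} originate in \cite{W10} and express
supercriticality, while \eqref{eq:c1} corresponds to \eqref{eq:new}.

\begin{lemma}\label{lm:proto}
  If \eqref{eq:super} and \eqref{eq:new} hold, then the functions in \eqref{eq:proto} satisfy
  \eqref{eq:c0}--\eqref{eq:c3}.
\end{lemma}
\begin{proof}
  Condition \eqref{eq:c0} is clear. With $d \defs m-q<\frac{n-2}{n}$, we have
  \[
    \frac{s}{\psi(s)}=(s+1)^{1-q}, \qquad H'(s)=(s+1)^d, \qquad G''(s)=\frac{(s+1)^d}{s}.
  \]
  If $q \ge 1$, then \eqref{eq:c1} holds with $\theta=\frac12$. If $q<1$, then
  $0<1-q<\ts(1+d)$ by \eqref{eq:equiv}. Since $(s+1)^{1+d}=1+(1+d)H(s)$, we obtain \eqref{eq:c1}
  with $\theta=\max\{\frac12,\frac{1-q}{1+d}\}<\ts$.

  If $d<0$, then $H(s) \le s$, and as $s \to \infty$ we have $G(s)=O(s)$ and
  $H(s)=O(s^{1-\delta})$ for some $\delta>0$. This gives \eqref{eq:c2} and \eqref{eq:c3} in every
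  dimension. If $d \ge 0$, then $n \ge 3$. For $d=0$ we have $H(s)=s$ and $G(s)=s\ln s-s+1$, while
  for $d>0$ l'H\^opital's rule gives $H(s) \sim \frac{s^{1+d}}{1+d}$ and
  $G(s) \sim \frac{s^{1+d}}{d(1+d)}$ as $s \to \infty$. In both cases \eqref{eq:c2} holds with any
  $\kappa \in (d,\frac{n-2}{n})$ and large $K$, and \eqref{eq:c3} holds because $1+d<2-\frac2n$.
\end{proof}

Theorem~\ref{th:main} will thus be a consequence of the following result.

\begin{theorem}\label{th:gen}
  Assume \eqref{eq:c0}--\eqref{eq:c3}. There is $\Lambda=\Lambda(n,R,M,\phi,\psi)>0$ such that,
  whenever $u_0,v_0 \in C^\infty(\Ombar)$ are positive and radially symmetric with
  \[
    \io u_0=M \quad\text{and}\quad \F(u_0,v_0) \le -\Lambda,
  \]
  the maximal classical solution of \eqref{prob} satisfies $\tmax<\infty$ and
  $\limsup_{t \nearrow \tmax}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$.
  Such initial data exist, and they can be chosen constant near $\partial\Omega$.
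\end{theorem}

The threshold $\Lambda$ depends on the initial data only through the mass. For $q=1$, the critical
exponent $m=2-\frac2n$ and $n \in \{3,4\}$, a criterion of this kind was found in \cite{LM}.

\begin{remark}
  Theorem~\ref{th:gen} also contains the more general \cite[Theorem~2.2]{CF}. The hypotheses made
  there directly imply \eqref{eq:c0}, \eqref{eq:c2} and \eqref{eq:c3}; the different base points
  change $G$ by an affine function and $H$ by a constant. They further provide $c>0$ and exponents
  $m,q_1,q_2$ with
  \[
    \phi(s) \ge c(s+1)^{m-1} \quad\text{and}\quad
    cs(s+1)^{q_1-1} \le \psi(s) \le c^{-1}s(s+1)^{q_2-1},
  \]
  where $d \defs m-q_2<\frac{n-2}{n}$ and $(1-q_1-d_+)\frac{n(n-1)}{(nd+1)_+}<2$.
  If $q_1 \ge 1$, then \eqref{eq:c1} is trivial. Otherwise $0<1-q_1<\ts(1+d)$ as in
  \eqref{eq:convex}, and \eqref{eq:c1} follows from $\frac{s}{\psi(s)} \le c^{-1}(s+1)^{1-q_1}$ and
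  $H'(s) \ge c^2(s+1)^d$.
\end{remark}

\section{Estimating \texorpdfstring{$\F(u,v)$ by $\D(u,v)$}{F(u,v) by D(u,v)}}\label{sec:ineq}
In this section we assume \eqref{eq:c0}--\eqref{eq:c2}. No differential equation is involved; we
consider arbitrary pairs in
\[
  \Sc \defs \Big\{\, (u,v) \in (C^2(\Ombar))^2 \;\Big|\;
  u,v \text{ are radially symmetric},\ u>0 \text{ in } \Ombar,\ \io u=M \,\Big\}.
\]
We write $r=|x|$ and $\omega_n \defs |\partial B_1(0)|$, so that
$\io \varphi=\omega_n\int_0^R r^{n-1}\varphi \dd r$ for radial $\varphi$. The letter $C$ stands for
positive constants which may change from line to line but depend only on $n$, $R$, $M$, $K$,
$\theta$ and $\kappa$. With
\begin{align}\label{eq:eps}
  \eps \defs \frac{\ts-\theta}{2} \in \Big(0,\frac14\Big]
  \quad\text{and}\quad
  \gamma \defs \frac{1}{1+2\eps} \in (0,1),
\end{align}
we shall prove the following inequality.

\begin{lemma}\label{lm:FD}
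  All $(u,v) \in \Sc$ satisfy $\F(u,v) \ge -C(\D^\gamma(u,v)+1)$.
\end{lemma}

Given $(u,v) \in \Sc$, we define, for $r \in (0,R]$,
\begin{align}\label{eq:defs}
  U(r) \defs \int_0^r \rho^{n-1}u(\rho) \dd\rho, \qquad
  z \defs r^{1-n}U, \qquad
  h \defs (H(u))_r+uz,
\end{align}
and we set
\begin{align}\label{eq:Z}
  Z \defs 1+\io |x|^{1-\eps}|h|.
\end{align}
As $U(r)=O(r^n)$ near $r=0$, the functions $z$ and $h$ are bounded, so that $1 \le Z<\infty$.
The first step removes $\nabla v$ from the energy.

\begin{lemma}\label{lm:square}
  All $(u,v) \in \Sc$ satisfy
  \[
    -\F(u,v)+\frac14 \io v^2+\io G(u) \le \frac12 \io z^2+C.
  \]
\end{lemma}
\begin{proof}
  Let $\bar u \defs \frac{M}{|\Omega|}$. The function $U-\frac{\bar u}{n}r^n$ vanishes at $r=0$ and
  at $r=R$, and its derivative is $r^{n-1}(u-\bar u)$. An integration by parts and Young's
  inequality therefore give
  \[
    \io uv = \bar u \io v-\io \Big(z-\frac{\bar u}{n}|x|\Big)v_r
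    \le \frac14 \io v^2+\bar u^2|\Omega|+\frac12 \io |\nabla v|^2
      +\frac12 \io \Big(z-\frac{\bar u}{n}|x|\Big)^2.
  \]
  Since $z \ge 0$, the last integrand is at most $z^2+\bar u^2R^2$. It remains to insert this into
  \eqref{eq:F}.
\end{proof}

Next, the identity \eqref{eq:poho} shows that $Z$ controls every quantity we need. This is the
step which uses supercriticality.

\begin{lemma}\label{lm:poho}
  If $(u,v) \in \Sc$ and $\F(u,v) \le 0$, then
  \begin{align}\label{eq:int}
    -\F(u,v)+\io v^2 \le CZ
  \end{align}
  and
  \begin{align}\label{eq:pw}
    r^nH(u(r))+r^{2-n}U^2(r) \le CZ \qquad\text{for all } r \in (0,R].
  \end{align}
\end{lemma}
\begin{proof}
  By \eqref{eq:defs}, we have $r^{2-n}UU_r=r^nuz$ and $r^{1-n}U^2=r^{n-1}z^2$, and hence
  \[
    \Big(r^nH(u)+\frac12 r^{2-n}U^2\Big)_r
    = nr^{n-1}H(u)-\frac{n-2}{2}r^{n-1}z^2+r^nh.
  \]
  The expression in parentheses tends to $0$ as $r \searrow 0$, so an integration yields
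  \eqref{eq:poho}. In view of \eqref{eq:Z}, it follows that for all $r \in (0,R]$,
  \begin{align}\label{eq:poho2}
    r^nH(u(r))+\frac12 r^{2-n}U^2(r)+\frac{n-2}{2}\int_0^r \rho^{n-1}z^2 \dd\rho
    \le n\int_0^r \rho^{n-1}H(u) \dd\rho+\frac{r^\eps}{\omega_n}Z.
  \end{align}
  All terms on the left are nonnegative. We claim that
  \begin{align}\label{eq:zG}
    \frac12 \io z^2 \le \lambda \io G(u)+CZ,
  \end{align}
  where $\lambda \defs \frac{n\kappa}{n-2}<1$ if $n \ge 3$ and $\lambda \defs 0$ if $n=2$.

  For $n \ge 3$, this follows from \eqref{eq:poho2} with $r=R$, from \eqref{eq:c2} and from
  $Z \ge 1$. For $n=2$, we divide \eqref{eq:poho2} by $r$, integrate over $(0,R)$ and use Fubini's
  theorem to obtain
  \[
    \frac12 \int_0^R rz^2 \dd r
    \le 2\int_0^R \rho\, H(u) \ln\frac R\rho \dd\rho+\frac{R^\eps}{\eps\omega_2}Z.
  \]
  Distinguishing the cases $u(\rho) \ge \frac R\rho$ and $u(\rho)<\frac R\rho$, we see from
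  \eqref{eq:c2} that $H(u)\ln\frac R\rho \le Ku+K\frac R\rho\ln\frac R\rho$. The integral on the
  right is thus at most $\frac{KM}{\omega_2}+KR^2$, and \eqref{eq:zG} follows again.

  Lemma~\ref{lm:square} and \eqref{eq:zG} now give
  \[
    -\F(u,v)+\frac14 \io v^2+(1-\lambda)\io G(u) \le CZ.
  \]
  As all three terms on the left are nonnegative, we obtain \eqref{eq:int} and $\io G(u) \le CZ$.
  Hence $\io H(u) \le CZ$ by \eqref{eq:c2}, and returning to \eqref{eq:poho2} proves \eqref{eq:pw}.
\end{proof}

Interpolating between the bound for $U$ in \eqref{eq:pw} and the total mass gives a weighted
estimate for $u$.

\begin{lemma}\label{lm:moment}
  Let $a \defs n\theta+2\eps-2$. If $(u,v) \in \Sc$ and $\F(u,v) \le 0$, then
  \[
    \io |x|^{-a}u \le CZ^{1-\ts}.
  \]
\end{lemma}
\begin{proof}
  Put $b \defs 1-\ts \in [0,\frac12)$. The definitions of $\ts$ and $\eps$ show that
  \[
    (n-2)b=n\ts-2=n\theta+2n\eps-2>a.
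  \]
  From $U \le \frac{M}{\omega_n}$ and \eqref{eq:pw} we get
  $U=U^{1-2b}U^{2b} \le CZ^br^{(n-2)b}$. In particular, $r^{-a}U \to 0$ as $r \searrow 0$, and
  \[
    \frac1{\omega_n}\io |x|^{-a}u=\int_0^R r^{-a}U_r \dd r
    =R^{-a}U(R)+a\int_0^R r^{-a-1}U \dd r \le CZ^b. \qedhere
  \]
\end{proof}

We can now estimate $Z$ by the dissipation and by lower powers of $Z$ itself.

\begin{proof}[Proof of Lemma~\ref{lm:FD}]
  We may assume that $\F(u,v) \le 0$. Writing
  \[
    f \defs \Delta v-v+u \quad\text{and}\quad
    g \defs \frac{\phi(u)}{\sqrt{\psi(u)}}u_r-\sqrt{\psi(u)}\,v_r,
  \]
  we have $\D \defs \D(u,v)=\io f^2+\io g^2$ and, by \eqref{eq:GH} and \eqref{eq:defs},
  \begin{align}\label{eq:h}
    h=\frac{u}{\sqrt{\psi(u)}}\,g+u\,(v_r+z).
  \end{align}

  For the first summand, \eqref{eq:c1} and \eqref{eq:pw} give
  $\frac{u}{\psi(u)} \le CZ^\theta|x|^{-n\theta}$. By the Cauchy--Schwarz inequality,
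  Lemma~\ref{lm:moment} and the relation $\theta+1-\ts=1-2\eps$,
  \begin{align}\label{eq:h1}
    \io |x|^{1-\eps}\frac{u}{\sqrt{\psi(u)}}|g|
    \le \D^{\frac12}\Big(CZ^\theta \io |x|^{-a}u\Big)^{\frac12}
    \le C\D^{\frac12}Z^{\frac12-\eps}.
  \end{align}

  For the second summand, we note that
  $(r^{n-1}(v_r+z))_r=r^{n-1}(\Delta v+u)=r^{n-1}(f+v)$. The Cauchy--Schwarz inequality and
  \eqref{eq:int} thus yield
  \[
    |v_r+z| \le r^{1-n}\int_0^r \rho^{n-1}|f+v| \dd\rho
    \le Cr^{1-\frac n2}\|f+v\|_{L^2(\Omega)}
    \le Cr^{1-\frac n2}\big(\D^{\frac12}+Z^{\frac12}\big).
  \]
  Because $\theta \ge \frac12$, we have $2-\frac n2-\eps \ge -a$ and $1-\ts \le \frac12-\eps$.
  Hence Lemma~\ref{lm:moment} also gives
  \begin{align}\label{eq:h2}
    \io |x|^{1-\eps}u\,|v_r+z|
    \le C\big(\D^{\frac12}+Z^{\frac12}\big)\io |x|^{-a}u
    \le C\big(\D^{\frac12}+Z^{\frac12}\big)Z^{\frac12-\eps}.
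  \end{align}

  Inserting \eqref{eq:h}--\eqref{eq:h2} into \eqref{eq:Z} and applying Young's inequality, we find
  \[
    Z \le 1+C\D^{\frac12}Z^{\frac12-\eps}+CZ^{1-\eps}
      \le \frac12 Z+C\big(\D^{\frac1{1+2\eps}}+1\big).
  \]
  As $Z$ is finite, this means that $Z \le C(\D^\gamma+1)$, and \eqref{eq:int} completes the proof.
\end{proof}

\section{Initial data with large negative energy}\label{sec:init}
We first state the standard local theory for \eqref{prob}, the only result we take from the
literature.

\begin{lemma}\label{lm:local}
  Assume \eqref{eq:c0}, let $p>n$, and let $u_0,v_0 \in C^\infty(\Ombar)$ be positive and radially
  symmetric. Then \eqref{prob} has a unique maximal classical solution
  \[
    (u,v) \in \big(C^0([0,\tmax);W^{1,p}(\Omega)) \cap C^{2,1}(\Ombar \times (0,\tmax))\big)^2,
  \]
  and $\tmax<\infty$ implies $\limsup_{t \nearrow \tmax}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$.
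  Both components are positive and radially symmetric, and
  \begin{align}\label{eq:energy}
    \io u=\io u_0 \quad\text{and}\quad \ddt \F(u,v)=-\D(u,v) \qquad\text{in } (0,\tmax).
  \end{align}
  If $\phi,\psi$ are smooth and $u_0,v_0$ are constant near $\partial\Omega$, then
  $u,v \in C^\infty(\Ombar \times [0,\tmax))$.
\end{lemma}
\begin{proof}
  Existence, uniqueness and the extensibility criterion come from Amann's theory of triangular
  parabolic systems \cite[Sections~14 and~15]{A}; see also \cite[Lemma~2.1]{CS12}. Positivity is
  due to the maximum principle, and symmetry to uniqueness. Data which are constant near
  $\partial\Omega$ satisfy the compatibility conditions of every order, so the last claim follows
  from parabolic Schauder theory \cite[Chapter~IV]{LSU}.
  Writing the first equation as $u_t=\nabla\cdot(\psi(u)\nabla(G'(u)-v))$ and integrating by parts,
  we obtain conservation of mass and, as in \cite[Lemma~2.1]{W10},
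  \[
    \ddt \F(u,v)=\io (G'(u)-v)u_t-\io (\Delta v-v+u)v_t=-\D(u,v). \qedhere
  \]
\end{proof}

As in \cite[Lemma~4.1]{W10}, low energy is produced by concentration at the origin. Since
Lemma~\ref{lm:FD} holds on all of $\Sc$, the mass is the only quantity we have to keep track of.

\begin{lemma}\label{lm:init}
  Assume \eqref{eq:c0} and \eqref{eq:c3}. For every $\Lambda>0$ there are positive, radially
  symmetric $u_0,v_0 \in C^\infty(\Ombar)$, constant near $\partial\Omega$, with $\io u_0=M$ and
  $\F(u_0,v_0) \le -\Lambda$.
\end{lemma}
\begin{proof}
  Fix a nonnegative radial $\chi \in C_c^\infty(B_1(0))$ with $\int\chi=1$, and
  $\zeta \in C^\infty(\R;[0,1])$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$.
  For $0<\eta<\min\{\frac14,R^2\}$, let
  \begin{alignat*}{3}
    L_\eta &\defs \ln\frac1\eta, &\qquad
    w_\eta(x) &\defs \zeta\Big(3-\frac{2\ln|x|}{\ln\eta}\Big) &\qquad &\text{if } n=2,\\
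    L_\eta &\defs \eta^{2-n}, &\qquad
    w_\eta(x) &\defs \zeta\Big(\frac{|x|}{\eta}\Big) &\qquad &\text{if } n \ge 3,
  \end{alignat*}
  with $w_\eta(0) \defs 1$. Then $w_\eta \in C_c^\infty(\Omega)$ and $w_\eta=1$ in $B_\eta(0)$.
  If $n=2$, then $w_\eta$ vanishes for $|x| \ge \sqrt\eta$ and
  $|\nabla w_\eta| \le 2\|\zeta'\|_\infty/(L_\eta|x|)$. If $n \ge 3$, then $w_\eta$ vanishes for
  $|x| \ge 2\eta$ and $|\nabla w_\eta| \le \|\zeta'\|_\infty/\eta$. In both cases there is $c_1>0$,
  independent of $\eta$, such that
  \[
    \io |\nabla w_\eta|^2+\io w_\eta^2 \le \frac{c_1}{L_\eta}.
  \]
  The functions
  \[
    u_\eta(x) \defs \frac{M}{2|\Omega|}+\frac{M}{2\eta^n}\chi\Big(\frac x\eta\Big)
    \quad\text{and}\quad
    v_\eta(x) \defs 1+\frac{ML_\eta}{4c_1}w_\eta(x)
  \]
  are smooth, positive, radial and constant near $\partial\Omega$, and $\io u_\eta=M$. Moreover,
  \[
    \frac12 \io |\nabla v_\eta|^2+\frac12 \io v_\eta^2 \le |\Omega|+\frac{M^2L_\eta}{16c_1}
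    \quad\text{and}\quad
    \io u_\eta v_\eta \ge \frac{M^2L_\eta}{8c_1}.
  \]
  We have $u_\eta=\frac{M}{2|\Omega|}$ outside $B_\eta(0)$, and
  $\frac{M}{2|\Omega|} \le u_\eta \le c_2\eta^{-n}$ in $B_\eta(0)$ with $c_2>0$ independent of
  $\eta$. Since $G$ is convex and nonnegative, \eqref{eq:c3} shows that
  \[
    \io G(u_\eta) \le |\Omega|\,G\Big(\frac{M}{2|\Omega|}\Big)+|B_\eta(0)|\,G(c_2\eta^{-n})
    =o(L_\eta) \qquad\text{as } \eta \searrow 0.
  \]
  Thus $\F(u_\eta,v_\eta) \le -\frac{M^2}{16c_1}L_\eta+o(L_\eta) \to -\infty$, and we may take
  $(u_0,v_0)=(u_\eta,v_\eta)$ with $\eta$ small.
\end{proof}

\section{Conclusion: proof of the theorems}\label{sec:end}
It remains to run the differential inequality argument of \cite{W13}.

\begin{proof}[Proof of Theorem~\ref{th:gen}]
  Let $c_1$ be the constant from Lemma~\ref{lm:FD} and put $\Lambda \defs 2c_1$. Initial data with
  the stated properties exist by Lemma~\ref{lm:init}. Given any positive, radial
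  $u_0,v_0 \in C^\infty(\Ombar)$ with $\io u_0=M$ and $\F(u_0,v_0) \le -\Lambda$, let $(u,v)$ be the
  solution from Lemma~\ref{lm:local}. Then $(u(\cdot,t),v(\cdot,t)) \in \Sc$ for all
  $t \in (0,\tmax)$. The function $y(t) \defs -\F(u(\cdot,t),v(\cdot,t))$ is continuous on
  $[0,\tmax)$ and nondecreasing by \eqref{eq:energy}, so that $y \ge \Lambda$. Therefore
  Lemma~\ref{lm:FD} yields
  \[
    y'=\D(u,v) \ge \Big(\frac{y}{c_1}-1\Big)^{\frac1\gamma}
    \ge \Big(\frac y\Lambda\Big)^{1+2\eps} \qquad\text{in } (0,\tmax).
  \]
  Separating variables, we conclude that
  \[
    \tmax \le \int_\Lambda^\infty \Big(\frac\Lambda s\Big)^{1+2\eps} \dd s
    =\frac{\Lambda}{2\eps}<\infty,
  \]
  and Lemma~\ref{lm:local} gives
  $\limsup_{t \nearrow \tmax}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  By Lemma~\ref{lm:proto}, Theorem~\ref{th:gen} applies. If the initial data are chosen constant
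  near $\partial\Omega$, then the solution is smooth by Lemma~\ref{lm:local}.
\end{proof}

\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0.2pt}

\bibitem{A} \textsc{Amann, H.}:
\emph{Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}.
In \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, pages 9--126.
Teubner, 1993.

\bibitem{CC} \textsc{Calvez, V.} and \textsc{Corrias, L.}:
\emph{The parabolic-parabolic Keller--Segel model in $\R^2$}.
Commun. Math. Sci., 6(2):417--447, 2008.

\bibitem{CF} \textsc{Cao, X.} and \textsc{Fuest, M.}:
\emph{Finite-time blow-up in fully parabolic quasilinear Keller--Segel systems with supercritical
exponents}. Calc. Var. Partial Differ. Equ., 2025. arXiv:2409.19388.

\bibitem{CS12} \textsc{Cie\'slak, T.} and \textsc{Stinner, Ch.}:
\emph{Finite-time blowup and global-in-time unbounded solutions to a parabolic--parabolic
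quasilinear Keller--Segel system in higher dimensions}.
J. Differ. Equ., 252(10):5832--5851, 2012.

\bibitem{CS14} \textsc{Cie\'slak, T.} and \textsc{Stinner, Ch.}:
\emph{Finite-time blowup in a supercritical quasilinear parabolic-parabolic Keller--Segel system
in dimension 2}. Acta Appl. Math., 129(1):135--146, 2014.

\bibitem{CS15} \textsc{Cie\'slak, T.} and \textsc{Stinner, Ch.}:
\emph{New critical exponents in a fully parabolic quasilinear Keller--Segel system and
applications to volume filling models}. J. Differ. Equ., 258(6):2080--2113, 2015.

\bibitem{F20} \textsc{Fuest, M.}:
\emph{Blow-up profiles in quasilinear fully parabolic Keller--Segel systems}.
Nonlinearity, 33(5):2306--2334, 2020.

\bibitem{JL} \textsc{J\"ager, W.} and \textsc{Luckhaus, S.}:
\emph{On explosions of solutions to a system of partial differential equations modelling
chemotaxis}. Trans. Am. Math. Soc., 329(2):819--824, 1992.

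\bibitem{KS} \textsc{Keller, E.~F.} and \textsc{Segel, L.~A.}:
\emph{Initiation of slime mold aggregation viewed as an instability}.
J. Theor. Biol., 26(3):399--415, 1970.

\bibitem{LSU} \textsc{Lady\v{z}enskaja, O.~A.}, \textsc{Solonnikov, V.~A.}, and
\textsc{Ural'ceva, N.~N.}:
\emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., Providence, 1968.

\bibitem{LM} \textsc{Lauren\c{c}ot, Ph.} and \textsc{Mizoguchi, N.}:
\emph{Finite time blowup for the parabolic--parabolic Keller--Segel system with critical
diffusion}. Ann. Inst. Henri Poincar\'e C Anal. Non Lin\'eaire, 34(1):197--220, 2017.

\bibitem{LZ} \textsc{Lin, K.} and \textsc{Zhang, W.}:
\emph{Finite-time blow-up criterion for the fully parabolic Keller--Segel system in higher
dimension}. Preprint, arXiv:2612.01090, 2026.

\bibitem{MLL} \textsc{Mao, X.}, \textsc{Liu, M.}, and \textsc{Li, Y.}:
\emph{Logarithmic energy--dissipation estimates for radial chemotaxis systems in critical
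dimensions}. Preprint, arXiv:2611.37285, 2026.

\bibitem{M} \textsc{Mizoguchi, N.}:
\emph{Criterion on initial energy for finite-time blowup in parabolic-parabolic Keller--Segel
system}. SIAM J. Math. Anal., 52:5840--5864, 2020.

\bibitem{N} \textsc{Nagai, T.}:
\emph{Blow-up of radially symmetric solutions to a chemotaxis system}.
Adv. Math. Sci. Appl., 5(2):581--601, 1995.

\bibitem{PH} \textsc{Painter, K.} and \textsc{Hillen, T.}:
\emph{Volume-filling and quorum-sensing in models for chemosensitive movement}.
Can. Appl. Math. Q., 10(4):501--544, 2002.

\bibitem{TW} \textsc{Tao, Y.} and \textsc{Winkler, M.}:
\emph{Boundedness in a quasilinear parabolic--parabolic Keller--Segel system with subcritical
sensitivity}. J. Differ. Equ., 252(1):692--715, 2012.

\bibitem{W10} \textsc{Winkler, M.}:
\emph{Does a `volume-filling effect' always prevent chemotactic collapse?}
Math. Methods Appl. Sci., 33(1):12--24, 2010.

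\bibitem{W13} \textsc{Winkler, M.}:
\emph{Finite-time blow-up in the higher-dimensional parabolic--parabolic Keller--Segel system}.
J. Math. Pures Appl., 100(5):748--767, 2013.

\bibitem{W19} \textsc{Winkler, M.}:
\emph{Global classical solvability and generic infinite-time blow-up in quasilinear Keller--Segel
systems with bounded sensitivities}. J. Differ. Equ., 266(12):8034--8066, 2019.

\bibitem{W20} \textsc{Winkler, M.}:
\emph{Blow-up profiles and life beyond blow-up in the fully parabolic Keller--Segel system}.
J. Anal. Math., 141(2):585--624, 2020.

\bibitem{WD} \textsc{Winkler, M.} and \textsc{Djie, K.~C.}:
\emph{Boundedness and finite-time collapse in a chemotaxis system with volume-filling effect}.
Nonlinear Anal., 72(2):1044--1064, 2010.

\end{thebibliography}
\end{document}
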